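# Sharp bounds for links of powers of arbitrary ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that $Q:\mathfrak m^t\subseteq\mathfrak m^t$ for parameter ideals $Q\subseteq\mathfrak m^t$ in most Cohen–Macaulay local rings. We prove a sharp bound for $Q:I^s$, for any ideal $I$ of any Noetherian ring and every $s$, with sharp ranges for integral dependence and for reduction number one. This proves the Watanabe–Yoshida bound in all characteristics and strengthens it by a term measuring the singularity. We extend the containment from direct links to whole linkage classes, with no Gorenstein hypothesis. We also extend the integral dependence statement, without the singularity term, to all formally equidimensional local rings.

## 1. Introduction

Rings are commutative and Noetherian. We write $\overline J$ for the integral closure of an ideal $J$, and put $J^m=R$ for $m\le 0$. The letters $s,t,t_i$ denote positive integers.

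Proper ideals $J,J'$ are *directly linked*, written $J\sim J'$, if $J=Q:J'$ and $J'=Q:J$ for an ideal $Q$ generated by a regular sequence. The *linkage class* of $J$ consists of the ideals reached from $J$ by finitely many direct links.

### Known results

Let $(R,\mathfrak m)$ be Cohen–Macaulay of dimension $d$, let $Q\subseteq\mathfrak m^t$ be a parameter ideal with $t\geq2$, and put $L=Q:\mathfrak m^s$.

* **Containment.** Suppose $d\ge2$, with $d\ge 3$ if $R$ is regular. Wang [W] proved $L\subseteq\mathfrak m^t$ and $L^2=QL$ for $s=t$, settling a conjecture of Polini and Ulrich [PU]. For non-regular $R$ with $d=1$, Horiuchi and Sakurai [HoS] proved $L\subseteq\mathfrak m^s$ when $t\ge 2s-1$.

* **Integral dependence.** In characteristic $p>0$ and for $d\geq2$, Watanabe and Yoshida [WY, Theorem 6.2] proved $L\subseteq\overline Q$ for $s\le(d-1)(t-1)$, and for $s\le(d-1)(t-1)+1$ if $R$ is not regular. They asked whether the hypothesis on the characteristic and the Cohen–Macaulay hypothesis can be removed [WY, Questions 8.1, 8.2]. Asgharzadeh [As] recently extended their theorem to rings containing a field and to some special cases in mixed characteristic. He also gave a counterexample in a ring that is not equidimensional.

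* **Special rings.** Exact formulas for $L$ are known when the tangent cone is Gorenstein or level and the generators of $Q$ have suitable initial forms [GKMP], [As]. In regular local rings containing a field, [CGHPU] treats iterated socles of arbitrary ideals. For parameter ideals its range for $L^2=QL$ is $s\le t-1$. That paper also announces a sequel on singular rings, which I have not seen.

* **Linkage classes.** If $R$ is Gorenstein and Wang's hypotheses hold, then $\mathfrak m^t$ contains every ideal in its linkage class [PU], [W]. A theorem of Huneke and Ulrich [HU, Corollary 5.13] implies that a *homogeneous* ideal $K\subseteq k[x_1,\dots,x_d]$ with $\mathfrak m^{(d-1)(t-1)}\subseteq K\subseteq\mathfrak m^t$ has no complete intersection in its linkage class.

### New results

Our bounds involve an integer $\delta\ge0$ that is *admissible* for the ideal $I$, as defined in Section 2. Two facts suffice for reading the statements.

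* The integer $\delta=0$ is admissible for every ideal.
* If $(R,\mathfrak m)$ is Cohen–Macaulay, an explicit integer $\delta(R)$ is admissible for $\mathfrak m$. It is $0$ if $R$ is regular and at least $1$ otherwise. For a hypersurface of multiplicity $e$ it equals $e-1$.

For $I$ of grade $g$, let $\widetilde I$ be the sum of the ideals $(y_1,\dots,y_g):I$ over all regular sequences $y_1,\dots,y_g$ in $I$.

**Theorem A.** *Let $R$ be a Noetherian ring, $I$ a proper ideal of grade $g\ge1$, and $\delta$ admissible for $I$. Let $Q$ be generated by a regular sequence $\alpha_1,\dots,\alpha_g$ with $\alpha_i\in I^{t_i}$. Put*
$$\sigma_0=1+\sum_{i=1}^g(t_i-1),\qquad \sigma=\sigma_0+\delta,\qquad L=Q:I^s .$$

(a) *For every $s$, we have $L\subseteq Q+I^{\sigma-s}$.*

(b) *If $s\le\sigma-\max_i t_i$, then $I^sL=I^sQ$ and $L\subseteq\overline Q$.*

(c) *If $s\le\sigma-\max_i t_i$ and $2s\le\sigma$, then $L^2=QL$.*

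(d) *If $s\le\sigma_0$, then $L\subseteq Q+I^{\sigma_0-s}\widetilde I$.*

The case $g=2$, $t_1=t_2=s$ of (d) gives [W, Theorem 2.1]. Taking $I=\mathfrak m$ and all $t_i=t$ gives the following.

**Corollary 1.** *Let $(R,\mathfrak m)$ be any Cohen–Macaulay local ring of dimension $d\geq1$, and let $\delta=\delta(R)$. Let $Q\subseteq\mathfrak m^t$ be a parameter ideal and $L=Q:\mathfrak m^s$. Then*
$$L\subseteq Q+\mathfrak m^{\,d(t-1)+\delta+1-s}.$$
*If $s\le(d-1)(t-1)+\delta$, then*
$$\mathfrak m^sL=\mathfrak m^sQ\qquad\text{and}\qquad L\subseteq\mathfrak m^t\cap\overline Q .$$
*If in addition $2s\le d(t-1)+\delta+1$, then $L^2=QL$.*

So Wang's containment $Q:\mathfrak m^s\subseteq\mathfrak m^t$ holds not just up to $s=t$, but up to $s=(d-1)(t-1)+\delta(R)$. The corollary also contains the theorem of [HoS], and it answers [WY, Question 8.1] affirmatively in full. Even in characteristic $p$ it improves the Watanabe–Yoshida theorem in two ways: the gain $+1$ becomes $+\delta(R)$, and integral dependence is strengthened to $\mathfrak m^sL=\mathfrak m^sQ$. Nothing is assumed about the depth of the tangent cone or about initial forms.

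**Theorem B.** *Let $R$ be a Noetherian local ring, $I$ a proper ideal of grade $g\ge1$, and $\delta$ admissible for $I$. Let $K$ be an ideal with*
$$I^s\subseteq K\subseteq I^t,\qquad s\le(g-1)(t-1)+\delta .$$
*Then every ideal in the linkage class of $K$ is contained in*
$$\mathfrak b:=I^t\cap(I^sK:I^s)\ \subseteq\ I^t\cap\overline K .$$
*Moreover, the class contains no complete intersection.*

In particular, if such a $K$ equals $I^t$ or is integrally closed, then it contains every ideal in its linkage class. This applies to $K=I^t$ for every $I$ of grade at least $3$ and every $t\ge2$.

**Theorem C.** *Let $(R,\mathfrak m)$ be a formally equidimensional local ring of dimension $d\ge1$, and let $I$ be $\mathfrak m$-primary. Let $Q$ be generated by a system of parameters $\alpha_1,\dots,\alpha_d$ with $\alpha_i\in I^{t_i}$, and put $\sigma_0=1+\sum(t_i-1)$. Then $Q:I^s\subseteq\overline{Q+I^{\sigma_0-s}}$ for all $s$, and*
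$$Q:I^s\subseteq\overline Q\qquad\text{for } s\le\sigma_0-\max_i t_i .$$

This addresses [WY, Question 8.2]. The bound $(d-1)(t-1)$ needs only formal equidimensionality, and by the example in [As] that hypothesis cannot be dropped. The extra $+1$ for singular rings can fail in this generality (Example 11).

The numerical bounds in Theorems A(a)–(c) and B are sharp (Example 10). The proofs of Theorems A and B use only standard homological algebra. Theorem C also uses big Cohen–Macaulay modules.

## 2. Admissible integers

Let $I=(x_1,\dots,x_n)$, and let $S=R[X_1,\dots,X_n]$ be graded with $R$ in degree $0$ and $\deg X_i=1$. We regard every $R$-module $M$ as an ungraded $S$-module through
$$\pi:S\to R,\qquad X_i\mapsto x_i .$$
Note that $\pi(S_m)=I^m$ for $m\geq 0$. The module $G(M)=\bigoplus_m I^mM/I^{m+1}M$ is a graded $S$-module that vanishes in negative degrees. We do not assume that $M$ is finitely generated.

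**Definition.** An integer $\delta\ge0$ is *admissible for $(I,M,g)$* if, for some choice of generators of $I$,
$$\operatorname{Ext}^j_S(S/S_+,G(M))_m=0\qquad\text{for all } j\le g \text{ and } m<\delta-g. \tag{1}$$
It is *admissible for $I$* if it is admissible for $(I,R,\operatorname{grade}I)$.

Compute (1) with the Koszul complex $\operatorname{Kos}(X;S)$. The module in (1) is then the $j$-th cohomology of a complex whose $j$-th term is a direct sum of $\binom nj$ copies of $G(M)_{m+j}$. If $j\le g$ and $m<-g$, this term is zero. Hence **$0$ is always admissible**, for any choice of generators. The same description shows that admissibility for $I$ is preserved by faithfully flat extension of $R$.

Now let $(R,\mathfrak m,k)$ be Cohen–Macaulay of dimension $d$ and embedding dimension $n$, and put $c=n-d$. Write $G=\operatorname{gr}_{\mathfrak m}R$ as a quotient of $k[X]=k[X_1,\dots,X_n]$. Let $b_i$ be the least degree of a generator of the $i$-th module in the minimal graded free resolution of $G$ over $k[X]$, with $b_i=\infty$ if that module is zero. Since $\operatorname{pd}G\ge c$, the number $b_c$ is finite. Define
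$$\delta(R)=b_c-c .$$

**Lemma 2.** *The integer $\delta(R)$ is admissible for $\mathfrak m$. It is $0$ if $R$ is regular. Otherwise $\delta(R)\ge b_1-1\ge1$.*

*Proof.* Minimality gives $b_{i+1}\ge b_i+1$. If $R$ is regular, then $c=b_0=0$. Otherwise $c\ge1$ and $b_1\ge2$, so $b_c-c\ge b_1-1\geq1$.

By self-duality of the Koszul complex, the module in (1) is $\operatorname{Tor}^{k[X]}_{n-j}(k,G)_{m+n}$. If $j\le d$ and $m<\delta(R)-d$, then $m+n<b_c\le b_{n-j}$, so this module vanishes. ∎

## 3. The basic estimate and Theorem A

As in Peskine–Szpiro [PS], we compute a colon ideal by mapping a Koszul complex to a free resolution. We do this over $S$, where degrees are available, and specialize to $R$ afterwards.

Let $g\geq1$, let $\delta$ be admissible for $(I,M,g)$, and fix generators of $I$ for which (1) holds. Let $E$ be a finitely generated graded free $S$-module. We say that an $S$-linear map $z:E\to M$ has *order at least $m$* if
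$$z(E_{(a)})\subseteq I^{a+m}M\quad\text{for all } a,$$
where $E_{(a)}$ is the component of internal degree $a$. It suffices to check this on a homogeneous basis. In particular, every $z$ has order at least $m$ for $m\ll0$.

A map $z$ of order at least $m$ induces a homogeneous $S$-linear map $\bar z:E\to G(M)$ of degree $m$. We have $\bar z=0$ exactly when $z$ has order at least $m+1$. Since $E$ is free, every homogeneous map $E\to G(M)$ of degree $m$ arises in this way.

**Lemma 3.** *Let $N$ be a finitely generated graded $S$-module that vanishes in degrees $\ge s$. Let $(E_\bullet,\partial)$ be a graded resolution of $N$ by finitely generated free modules, and let $z:E_g\to M$ satisfy $z\partial=0$. Then there is $w:E_{g-1}\to M$ such that $z-w\partial$ has order at least*
$$m_0:=\delta-g-s+1 .$$

*Proof.* First, (1) remains true when $S/S_+$ is replaced by any finitely generated $R$-module $V$, placed in degree $0$ and killed by $S_+$. To see this, take an exact sequence $0\to V'\to(S/S_+)^b\to V\to0$ and induct on $j$, using the exact sequence
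$$\operatorname{Ext}^{j-1}_S(V',G(M))_m\to\operatorname{Ext}^j_S(V,G(M))_m\to\operatorname{Ext}^j_S((S/S_+)^b,G(M))_m .$$

The submodules $N_{\ge i}$ form a finite filtration of $N$ whose factors have the form $V(-i)$ with $i\le s-1$. We have
$$\operatorname{Ext}^g_S(V(-i),G(M))_m=\operatorname{Ext}^g_S(V,G(M))_{m+i},$$
and $m+i<\delta-g$ whenever $m<m_0$. Therefore
$$\operatorname{Ext}^g_S(N,G(M))_m=0\qquad\text{for } m<m_0 .$$

Suppose $z$ has order at least $m$, with $m<m_0$. The cocycle $\bar z$ is then a coboundary, say $\bar z=\bar w\partial$ with $\bar w$ homogeneous of degree $m$. Lift $\bar w$ to a map $w:E_{g-1}\to M$ of order at least $m$. Then $z-w\partial$ is a cocycle of order at least $m+1$. After finitely many such steps the order is at least $m_0$. ∎

**Proposition 4.** *Let $\delta$ be admissible for $(I,M,g)$. Let $\alpha_1,\dots,\alpha_g$ be an $M$-regular sequence with $\alpha_i\in I^{t_i}$. Put $Q=(\alpha_1,\dots,\alpha_g)$ and $\sigma=1+\delta+\sum(t_i-1)$. Then every $a\in QM:_MI^s$ is congruent modulo $QM$ to an element $a'$ such that*
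$$a'\in I^{\sigma-s}M\qquad\text{and}\qquad I^sa'\subseteq\sum_{i=1}^g\alpha_iI^{\sigma-t_i}M .$$

*Proof.* Choose forms $F_i\in S_{t_i}$ with $\pi(F_i)=\alpha_i$, and put
$$N=S/\big((F_1,\dots,F_g)+S_+^s\big).$$
Let $E_\bullet$ be a graded resolution of $N$ by finitely generated free modules. Let $\operatorname{Kos}(F;S)$ be the Koszul complex on $F_1,\dots,F_g$, with exterior generators $\varepsilon_i$ of internal degree $t_i$. Put $\varepsilon=\varepsilon_1\wedge\dots\wedge\varepsilon_g$.

The surjection $S/(F_1,\dots,F_g)\to N$ lifts to a degree-preserving chain map
$$\gamma:\operatorname{Kos}(F;S)\to E_\bullet .$$
This uses only that the source consists of free modules and that the target is a resolution. We do not need $F_1,\dots,F_g$ to be a regular sequence.

*Step 1: representing $a$ by a cocycle.* The complex $\operatorname{Kos}(F;S)\otimes_SM=\operatorname{Kos}(\alpha;M)$ is acyclic, with zeroth homology $M/QM$. Since $I^sa\subseteq QM$, there is an $S$-linear map $N\to M/QM$ sending $1$ to the class of $a$. Lift it to a chain map $\psi:E_\bullet\to\operatorname{Kos}(\alpha;M)$, and put
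$$z=\psi_g:E_g\to\operatorname{Kos}_g(\alpha;M)=M .$$
Since $\operatorname{Kos}_{g+1}(\alpha;M)=0$, we have $z\partial=0$.

The maps $\psi\gamma$ and $v\mapsto v\otimes a$ are chain maps $\operatorname{Kos}(F;S)\to\operatorname{Kos}(\alpha;M)$ that agree on zeroth homology. The source consists of free modules and the target is acyclic, so they differ by a homotopy $h$. In homological degree $g$ this gives
$$z\gamma(\varepsilon)-a=h(\partial\varepsilon)\in QM. \tag{2}$$

*Step 2: choosing $a'$.* By Lemma 3, some $z'=z-w\partial$ has order at least $m_0$. Put $a'=z'\gamma(\varepsilon)$. Since $w\partial\gamma(\varepsilon)=w\gamma(\partial\varepsilon)\in QM$, equation (2) gives $a'\equiv a \pmod{QM}$. The element $\gamma(\varepsilon)$ has degree $\sum t_i$, and $\sum t_i+m_0=\sigma-s$. Hence $a'\in I^{\sigma-s}M$.

*Step 3: multiplying by $I^s$.* Let $f\in I^s$, and choose $F_0\in S_s$ with $\pi(F_0)=f$. Form the Koszul complex on $F_0,F_1,\dots,F_g$, with a new exterior generator $\varepsilon_0$ of degree $s$. It contains $\operatorname{Kos}(F;S)$ as a subcomplex spanned by part of its basis.

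Because $F_0N=0$, the map $\gamma$ extends to a degree-preserving chain map from this larger complex to $E_\bullet$. One defines it on the new basis elements by induction on homological degree, using exactness of $E_\bullet\to N\to0$.

For $1\le i\le g$, let $v_i$ be the product $\varepsilon_0\wedge\dots\wedge\varepsilon_g$ with $\varepsilon_i$ omitted. Apply $z'\gamma$ to $\partial(\varepsilon_0\wedge\dots\wedge\varepsilon_g)$. Since $z'\partial=0$, we get
$$0=fa'+\sum_{i=1}^g(-1)^i\alpha_i\,z'\gamma(v_i).$$
The element $v_i$ has degree $s+\sum_jt_j-t_i$. So $z'\gamma(v_i)\in I^{\sigma-t_i}M$, as required. ∎

### Proof of Theorem A

**(a)** Apply Proposition 4 with $M=R$.

**(b)** Here $\sigma-t_i\ge s$ for all $i$. So Proposition 4 gives $I^sL\subseteq I^sQ$, and the reverse inclusion is clear. The ideal $I^s$ contains a nonzerodivisor, so it is a faithful finitely generated module. The determinant trick gives $L\subseteq\overline Q$.

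**(c)** We argue as in [W, Lemma 3.4]. By (a) we have $L\subseteq Q+I^s$, so $L^2\subseteq Q$. Write $y\in L^2$ as $y=\sum r_i\alpha_i$. By (b),
$$I^sy\subseteq I^sL^2=I^sQ^2\subseteq Q^2 .$$
The module $Q/Q^2$ is free over $R/Q$ on the classes of the $\alpha_i$. Hence $I^sr_i\subseteq Q$, that is, $r_i\in L$. Thus $y\in QL$.

**(d)** Choose generators $x_1,\dots,x_n$ of $I$ such that every subsequence $x_\Lambda$ with $|\Lambda|\le g$ is regular. This is possible by prime avoidance: as long as $(x_1,\dots,x_{j-1})\ne I$, choose $x_j\in I$ outside this ideal and outside the associated primes of all $(x_\Lambda)$ with $\Lambda\subseteq\{1,\dots,j-1\}$ and $|\Lambda|<g$. Since $n\ge g$, this also shows that $I\subseteq\widetilde I$.

We use Step 1 of Proposition 4, which holds for any generators and any resolution $E_\bullet$ of $N$. Each factor $V(-i)$ of the degree filtration of $N$ is resolved by $P_\bullet\otimes_R\operatorname{Kos}(X;S)(-i)$, where $P_\bullet$ is a resolution of $V$ by finitely generated free $R$-modules. Assemble $E_\bullet$ from these resolutions by the horseshoe lemma.

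Then $E_g$ has a basis in degrees at most $s+g-1$. The factor with $i=s-1$ is a submodule of $N$, so its resolution is a subcomplex of $E_\bullet$. Hence the basis elements of degree $s+g-1$ lie in the subcomplex $P_0\otimes_R\operatorname{Kos}(X;S)(1-s)$ belonging to that factor. This subcomplex is a direct sum of Koszul complexes.

Let $e_\Lambda$, with $|\Lambda|=g$, be a standard basis element of one of these Koszul complexes. For $j\notin\Lambda$, the equation $z(\partial e_{\Lambda\cup\{j\}})=0$ gives $x_jz(e_\Lambda)\in(x_\Lambda)$. Thus $z(e_\Lambda)\in(x_\Lambda):I\subseteq\widetilde I$.

Expand $\gamma(\varepsilon)$ in the basis of $E_g$. The basis elements of degree $s+g-1$ have coefficients of degree $\sigma_0-s$, and all other coefficients have larger degree. Therefore
$$z\gamma(\varepsilon)\in I^{\sigma_0-s}\widetilde I+I^{\sigma_0-s+1}=I^{\sigma_0-s}\widetilde I .$$
Equation (2) finishes the proof. ∎

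We record the consequence for symbolic powers. In Cohen–Macaulay rings it extends [W, Theorem 1.2].

**Corollary 5.** *Let $P$ be a prime of height $g\ge1$ in a Cohen–Macaulay ring $R$. Let $Q$ be generated by a regular sequence $\alpha_1,\dots,\alpha_g$ with $\alpha_i\in P^{(t_i)}$. Put $\sigma=1+\delta(R_P)+\sum(t_i-1)$ and $L=Q:P^{(s)}$. If $s\le\sigma-\max_i t_i$ and $2s\le\sigma$, then $L^2=QL$.*

*Proof.* We have $Q/QL\cong(R/L)^g$, and $R/L$ embeds in a finite direct sum of copies of $R/Q$. So every associated prime $\mathfrak p$ of $R/QL$ is associated to $R/Q$ and has height $g$. It suffices to check $L^2\subseteq QL$ at these primes. If $\mathfrak p\ne P$, then $L_{\mathfrak p}=Q_{\mathfrak p}$. If $\mathfrak p=P$, apply Theorem A(c). ∎

## 4. Linkage classes: proof of Theorem B

Keep the hypotheses of Theorem B, and let $\mathfrak m$ and $k$ be the maximal ideal and residue field of $R$. We have $K\subseteq\mathfrak b$, and $\mathfrak b\subseteq\overline K$ by the determinant trick.

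Theorem A controls the direct links of any ideal between $I^s$ and $\mathfrak b$. It cannot simply be iterated, because linking may destroy the property of containing $I^s$. We show that, after an even number of links, this property is restored by a one-parameter deformation. The strategy of deforming a chain of links comes from generic linkage [HU], [PU]. The explicit deformation used here needs no Gorenstein or Cohen–Macaulay hypothesis.

We will use the following fact twice: *an ideal that contains a nonzerodivisor is generated by nonzerodivisors.* Indeed, it lies in the union of the associated primes of the ring and the ideal generated by its nonzerodivisors, so prime avoidance applies.

**Lemma 6.** *Let $D$ be an ideal with $I^s\subseteq D\subseteq\mathfrak b$. Let $\beta$ be a regular sequence of length $g-1$ in $D$, and put $A=R/(\beta)$. Then every $A$-linear map $\Phi:DA\to A$ satisfies*
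$$\Phi(DA)\subseteq\mathfrak bA\qquad\text{and}\qquad\Phi(I^sA)\subseteq I^sA .$$

*Proof.* Since $D$ has grade $g$, the ideal $DA$ is generated by nonzerodivisors. Let $a\in D$ represent a nonzerodivisor of $A$. Put $Q=(\beta,a)\subseteq\mathfrak b$ and $L=Q:I^s$.

Apply Theorem A with all $t_i=t$. Our hypothesis on $s$ says exactly that $s\le\sigma-t$. Hence $L\subseteq I^t$ and $I^sL=I^sQ\subseteq I^sK$. So $L\subseteq\mathfrak b$.

For $f\in I^sA$ we have $f\Phi(a)=a\Phi(f)$. This shows that $\Phi(a)\in LA\subseteq\mathfrak bA$, which proves the first inclusion. It also gives
$$a\Phi(f)\in I^sLA=aI^sA .$$
Cancelling $a$ proves the second inclusion. ∎

Let $u$ be an indeterminate, and put
$$B=R[u]_{(\mathfrak m,u)},\qquad C=R[u]_{\mathfrak mR[u]} .$$
Then $B/uB=R$, and $C$ is a localization of $B$. The ring $C$ is faithfully flat over $R$, with maximal ideal $\mathfrak mC$ and residue field $k(u)$. The hypotheses of Theorem B pass to $(C,IC,KC)$, and the ideal corresponding to $\mathfrak b$ is $\mathfrak bC$. So Lemma 6 applies over $C$.

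A polynomial with a unit coefficient is a nonzerodivisor on $(R/\mathfrak b)[u]$, by McCoy's theorem. Therefore
$$\mathfrak bC\cap B=\mathfrak bB. \tag{3}$$

Call an ideal $J\subseteq R$ *good* if it is the image in $B/uB=R$ of an ideal $\mathcal J\subseteq B$ such that:

* **(G1)** $u$ is a nonzerodivisor on $B/\mathcal J$;
* **(G2)** $u$ is a nonzerodivisor on $\operatorname{Ext}^{g+1}_B(B/\mathcal J,B)$, which may be zero;
* **(G3)** $I^sC\subseteq\mathcal JC\subseteq\mathfrak bC$.

The ideal $K$ is good: take $\mathcal J=KB$ and use flat base change for (G2). By (G3) and (3), **every good ideal is contained in $\mathfrak b$**.

**Lemma 7.** *Let $J$ be good, let $\beta$ be a regular sequence of length $g-1$ in $J$, and put $A=R/(\beta)$. Let $\varphi:JA\to A$ be an injective $A$-linear map. Then the preimage $J^\varphi\subseteq R$ of $\varphi(JA)$ is good.*

*Proof.* Choose $\mathcal J$ as in the definition, and lift $\beta$ to a sequence $\tilde\beta$ in $\mathcal J$. The sequence $u,\tilde\beta$ is regular in the local ring $B$, hence so is $\tilde\beta,u$. Put
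$$\mathcal A=B/(\tilde\beta),\qquad U=\mathcal J/(\tilde\beta)\subseteq\mathcal A .$$
Then $u$ is a nonzerodivisor on $\mathcal A$, and $\mathcal A/u\mathcal A=A$. By (G1) we have $U\cap u\mathcal A=uU$, so $U/uU=JA$.

Dimension shifting and Rees's change-of-rings isomorphism [BH, Lemma 3.1.16] give
$$\operatorname{Ext}^1_{\mathcal A}(U,\mathcal A)\cong\operatorname{Ext}^2_{\mathcal A}(B/\mathcal J,\mathcal A)\cong\operatorname{Ext}^{g+1}_B(B/\mathcal J,B). \tag{4}$$
Apply $\operatorname{Hom}_{\mathcal A}(U,-)$ to $0\to\mathcal A\xrightarrow{u}\mathcal A\to A\to0$. By (4) and (G2), the map $\varphi$ lifts to an $\mathcal A$-linear map $\Phi:U\to\mathcal A$.

Write a subscript $C$ for localization from $B$ to $C$. By (G3), the sequence $\tilde\beta$ lies in the maximal ideal of $C$, so it is regular in $C$. Lemma 6, applied to $D=\mathcal JC$, shows that $\Phi_C(U_C)\subseteq\mathfrak b\mathcal A_C$ and that $\Phi_C$ maps $V:=I^s\mathcal A_C$ into itself.

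Thus $\Phi_C$ induces an endomorphism of the finite-dimensional $k(u)$-vector space $V/\mathfrak mV$. Choose $r\ge1$ such that $-u^r$ is not one of its eigenvalues. Define
$$\Psi:U\to\mathcal A,\qquad \Psi(y)=\Phi(y)+u^ry .$$
This is another lift of $\varphi$. By Nakayama's lemma, $\Psi_C(V)=V$. Consequently
$$I^s\mathcal A_C\subseteq\Psi_C(U_C)\subseteq\mathfrak b\mathcal A_C. \tag{5}$$

Since $\varphi$ is injective, the snake lemma for multiplication by $u$ shows that $u\ker\Psi=\ker\Psi$ and that $u$ is a nonzerodivisor on $\operatorname{coker}\Psi$. By Nakayama's lemma, $\Psi$ is injective.

Let $\mathcal J'\subseteq B$ be the preimage of $\Psi(U)$. Its image in $R$ is $J^\varphi$. It satisfies (G1) because $B/\mathcal J'=\operatorname{coker}\Psi$. It satisfies (G2) because $\mathcal J'/(\tilde\beta)\cong U$ and (4) applies to $\mathcal J'$ as well. It satisfies (G3) by (5), since $\tilde\beta\subseteq\mathfrak bC$. ∎

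Call two ideals *adjacent* if they can be written as $(\beta,a)$ and $(\beta,b)$, where $\beta,a$ and $\beta,b$ are regular sequences. The next lemma is standard.

**Lemma 8.** *Let $H$ be a proper ideal of grade $g\geq1$ in a local ring. Any two ideals generated by regular sequences of length $g$ in $H$ are joined by a chain of such ideals in which consecutive terms are adjacent.*

*Proof.* The case $g=1$ is immediate. Let $g\ge2$, and call the sequences $\alpha$ and $\alpha'$. Choose $y\in H$ that is a nonzerodivisor modulo both $(\alpha_1,\dots,\alpha_{g-1})$ and $(\alpha'_1,\dots,\alpha'_{g-1})$. Replacing the last element of each sequence by $y$ produces an ideal adjacent to the original one. Regular sequences in a local ring are permutable, so we can finish by induction in $R/(y)$. ∎

### Proof of Theorem B

Suppose two ideals are directly linked by $Q$. Neither equals $Q$, because both are proper. So each has a nonzero annihilator in $R/Q$, and both have the same grade as $Q$. Hence all links in the class of $K$ use regular sequences of length $g$.

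*Claim 1. If $J$ is good and $J\sim H\sim J'$, then $J'$ is good.*

Write $J=Q:H$ and $J'=Q':H$. By Lemma 8, it suffices to show that goodness passes from $(\beta,a):H$ to $(\beta,b):H$ for adjacent ideals $(\beta,a),(\beta,b)\subseteq H$.

Put $A=R/(\beta)$, and let $H^{-1}=\{q: qHA\subseteq A\}$, taken in the total ring of fractions of $A$. Since $a,b\in H$,
$$aA:_AH=aH^{-1},\qquad bA:_AH=bH^{-1}.$$
Multiplication by $b/a$ maps the first ideal isomorphically onto the second. Lemma 7 proves the claim.

*Claim 2. If $J$ is good and $Q\subseteq J$ is generated by a regular sequence of length $g$, then $Q:J\subseteq\mathfrak b$.*

Write $Q=(\beta,a)$ and $A=R/(\beta)$. The ideal $(Q:J)A$ contains $a$, so it is generated by nonzerodivisors. Let $b\in Q:J$ represent one of them. Multiplication by $b/a$ is an injective map $\varphi:JA\to A$ with $\varphi(a)=b$. By Lemma 7, $b\in J^\varphi\subseteq\mathfrak b$. Since also $(\beta)\subseteq J\subseteq\mathfrak b$, the claim follows.

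By Claim 1, every ideal reached from $K$ by an even number of links is good, and so lies in $\mathfrak b$. By Claim 2, every ideal reached by an odd number of links also lies in $\mathfrak b$.

Finally, suppose the class contains a complete intersection $Q=(\beta,a)$. This ideal is directly linked to itself by $(\beta,a^2)$, so it is reached from $K$ by an even number of links. Hence $Q$ is good. Claim 2 then gives $R=Q:Q\subseteq\mathfrak b\subseteq I$, a contradiction. ∎

## 5. Beyond Cohen–Macaulay rings: proof of Theorem C

We use the following theorem, due to Hochster [H1] in equal characteristic and André [An] in mixed characteristic:

> If $\alpha_1,\dots,\alpha_d$ is a system of parameters of a complete Noetherian local domain, then there is a module $M$, not necessarily finitely generated, on which $\alpha_1,\dots,\alpha_d$ is a regular sequence. In particular, $M\ne(\alpha_1,\dots,\alpha_d)M$.

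Our passage from $M$ to a finitely generated module follows Hochster's theory of solid modules [H2].

*Proof of Theorem C.* Let $a\in Q:I^s$. Integral dependence can be tested after completing and reducing modulo each minimal prime [SH, Propositions 1.1.5 and 1.6.2]. By formal equidimensionality, $\alpha_1,\dots,\alpha_d$ remains a system of parameters in each resulting ring. The relations $\alpha_i\in I^{t_i}$ and $aI^s\subseteq Q$ persist. So we may assume that $R$ is a complete local domain.

Take $M$ as above. Since $\alpha$ is $M$-regular, the transition maps in
$$H^d_{\mathfrak m}(M)=\varinjlim_r M/(\alpha_1^r,\dots,\alpha_d^r)M$$
are injective. Hence $M\otimes_RH^d_{\mathfrak m}(R)=H^d_{\mathfrak m}(M)\ne0$.

Let $\omega$ be the Matlis dual of $H^d_{\mathfrak m}(R)$. This is the canonical module of $R$, so it is finitely generated and torsion-free. By adjunction, $\operatorname{Hom}_R(M,\omega)$ is the Matlis dual of $H^d_{\mathfrak m}(M)$, and is therefore nonzero. Choose a nonzero map $\theta:M\to\omega$ and put $W=\theta(M)$. Both $W$ and $I^sW$ are finitely generated faithful modules.

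We have $aM\subseteq QM:_MI^s$. Proposition 4, with $g=d$ and $\delta=0$, gives
$$aM\subseteq(Q+I^{\sigma_0-s})M .$$
If $s\le\sigma_0-\max_i t_i$, it also gives
$$aI^sM\subseteq QI^sM .$$
Applying $\theta$ gives the same inclusions with $W$ in place of $M$. The determinant trick, applied to $W$ and to $I^sW$ respectively, proves the two assertions. ∎

**Remark 9.** Theorem C implies the monomial conjecture, which explains the use of [An]. Let $x_1,\dots,x_d$ be parameters of a complete local domain, with $d,t\ge2$. Put $I=(x_1,\dots,x_d)$ and $Q=(x_1^t,\dots,x_d^t)$. If $(x_1\cdots x_d)^{t-1}\in Q$, then $I^{d(t-1)}\subseteq Q$. Theorem C then gives
$$I^{t-1}\subseteq Q:I^{(d-1)(t-1)}\subseteq\overline{I^t},$$
which is impossible for a nonzero proper ideal of a Noetherian domain.

## 6. Sharpness

**Example 10.** Fix $\delta\ge0$ and $t_1,\dots,t_d\geq1$. Let
$$R=k[[x_1,\dots,x_d,y]]/(y^{\delta+1}),\qquad Q=(x_1^{t_1},\dots,x_d^{t_d}).$$
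Then $\delta(R)=\delta$, and $R/Q$ is a standard graded Artinian Gorenstein ring with socle degree $\sigma-1$. Its perfect multiplication pairing gives the classical formula (compare [GKMP])
$$L=Q:\mathfrak m^s=Q+\mathfrak m^{\sigma-s}\qquad(1\le s\le\sigma).$$
This shows that the bounds cannot be improved.

* Since $\mathfrak m^{\sigma-s}\not\subseteq Q+\mathfrak m^{\sigma-s+1}$, the exponent in Theorem A(a) cannot be increased.
* If $s>\sigma-t_i$ for some $i$, then $x_i^{t_i-1}\in L$. Setting all other variables equal to zero shows that this element is not in $\overline Q$. So the range in Theorem A(b) is optimal. The case $\delta=0$ shows the same for Theorem C.
* If $2s>\sigma$, then $L^2\supseteq\mathfrak m^{\sigma-1}$, so $L^2\not\subseteq Q$. Together with the previous item, this shows that the range in Theorem A(c) is optimal.
* Let $d,t\ge2$, let all $t_i=t$, and let $s=(d-1)(t-1)+\delta+1$. The ideal $K=Q+\mathfrak m^s$ lies between $\mathfrak m^s$ and $\mathfrak m^t$, but $Q$ links it directly to $\mathfrak m^{t-1}$. So the range for the containment in Theorem B is optimal.

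**Example 11.** The ring $R=k[[x,y,z,w]]/\big((x,y)\cap(z,w)\big)$ is complete, reduced, equidimensional of dimension $2$, and not regular. For $t\ge2$, let $Q=(x^t+z^t,\,y^t+w^t)$.

A monomial of degree $2t-1$ in $x,y$ has the form $x^t\mu$ or $y^t\mu$ with $\mu\in(x,y)$. It lies in $Q$ because $\mu z=\mu w=0$. By symmetry, $\mathfrak m^{2t-1}\subseteq Q$.

Hence $x^{t-1}\in Q:\mathfrak m^t$. Reducing modulo $(y,z,w)$ shows that $x^{t-1}\notin\overline Q$. Since $t=(d-1)(t-1)+1$ here, the extra $+1$ in the Watanabe–Yoshida theorem does not extend to formally equidimensional rings.
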